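\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\rmr{\mathrm{r}}

\begin{document}

\title[Large deviations for general non-Hermitian matrices]{Upper Tail Large Deviations and Equilibrium Measures for\\ General Real, Complex and Quaternion Random Matrices}
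\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-Hermitian random matrices with real, complex or quaternion entries, without assuming independence, invariance or Gaussianity. To every ensemble with a semi-log-convex density and a concentration property we attach a potential $V$, computed from the action of the matrix on one or two random vectors. We prove that the eigenvalue distribution converges to the equilibrium measure of $V$. We also prove that the probability of an eigenvalue in a given set decays at the exponential rate given by $V$ minus its obstacle function, as for a Coulomb gas. A limiting form of the latter result holds for ensembles without a density. For Gaussian matrices with variance, correlation and mean profiles we compute $V$. This gives a variational form of the inhomogeneous elliptic law and, for independent entries, explicit rate functions for the spectral radius and the rightmost eigenvalue.
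\end{abstract}

\maketitle

\section{Introduction}

Large deviations of extremal eigenvalues were first understood in models whose eigenvalues form a logarithmic gas. There, moving one particle away from the others costs its external potential minus its interaction with the equilibrium measure. For the Gaussian orthogonal, unitary and symplectic ensembles ($\beta=1,2,4$) and $s>2$, this gives \cite{BDG01,MV09}
\begin{equation}\label{GbE}
\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j x_j\ge s\Big]=-\frac{s^2}4+\frac12+\int_{-2}^2\log|s-x|\,\frac{\sqrt{4-x^2}}{2\pi}\,dx .
\end{equation}
The Hermitian theory has since been freed from the joint eigenvalue density by means of spherical integrals; see \cite{GH20} for Wigner matrices and \cite{DGH24} for variance profiles.

For a non-Hermitian matrix, the spectral radius and the rightmost eigenvalue decide the stability of the associated linear dynamics, as in May's model of an ecosystem \cite{May72}. Their upper tails were obtained for Ginibre matrices in \cite{CMV16,XZ25}. Byun, Lee and Oh \cite{BLO26} treated the elliptic Ginibre ensembles in all three symmetry classes. For $\beta=2,4$ and a set $U$ away from the ellipse, they proved that
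\begin{equation}\label{BLO}
\lim_{N\to\infty}\frac1{\beta N}\log\P\big[\exists j: z_j\in U\big]=-\frac12\essinf_U\,(V-\check V),\qquad V(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2},
\end{equation}
where $\check V$ is the obstacle function of $V$, and they gave a companion formula for $\beta=1$. Their proof rests on determinantal and Pfaffian identities. They predicted the same form for random normal matrices, and pointed to general non-Hermitian ensembles as an open direction.

Two later works are close to this question. Han \cite{Han26} showed that the Ginibre rate gives a lower bound for the upper tail of the spectral radius of i.i.d.\ sub-Gaussian matrices, and that it is exact under Gaussian domination assumptions. Bousseyroux and Potters \cite{BP26} conjectured that for generic unitarily invariant ensembles the rate is still a difference of two potentials, the first being an analytic continuation of the logarithmic potential from the bulk. For a matrix with a variance profile, a deterministic part or correlated entries there is no Coulomb gas, and it is not clear what should replace $V$ in \eqref{BLO}.

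We show that \eqref{BLO} is a general law, and that the potential can be read off from the matrix. In the complex case, let $p_v$ be the density of the vector $Xv$, and average over a uniform unit vector $v$:
\[
e^{-NV_N(z)}=\Big(\frac\pi N\Big)^N\,\E_v\,p_v(zv).
\]
This definition involves neither eigenvalues nor resolvents. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{Thm_general}, the main result, shows under two soft assumptions that the limiting spectrum is the equilibrium measure of $V=\lim V_N$, and that \eqref{BLO} and its real counterpart hold for every Borel set. The underlying asymptotics of the one-point functions are given in Proposition~\ref{Prop_onepoint}.
\smallskip
\item Theorem~\ref{Thm_elliptic} computes $V$ for elliptic matrices with variance, correlation and mean profiles. Theorem~\ref{Thm_radius} gives the resulting rates for the spectral radius and the rightmost eigenvalue when the entries are independent.
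\smallskip
\item Theorem~\ref{Thm_singular} removes the assumption that the matrix has a density. It applies to degenerate Gaussian ensembles and to polynomials in Gaussian and Haar matrices.
\end{itemize}

\section{Main results}

Let $\F$ be $\R$, $\C$ or $\HH$, and let $\beta=\dim_\R\F$. Matrices over $\F$ carry the inner product $\langle A,B\rangle=\re\Tr A^*B$, its norm $\|\cdot\|_2$, and the operator norm $\|\cdot\|$. Throughout, $X=X_N$ is a random $N\times N$ matrix over $\F$. In the quaternion case, eigenvalues, singular values, determinants and the shift $X-z$ refer to the $2N\times2N$ complex representation. We write $z_j$ for the eigenvalues, $\mu_N$ for their empirical probability measure, and
\[
\mathcal P_N(U):=\P\big[\exists j: z_j\in U\big].
\]

Our explicit examples are the following. A \emph{profile} consists of a function $a$ on $[0,1]$, real-valued unless $\beta=2$, and real kernels $S,T$ on $[0,1]^2$, with $T$ symmetric and
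\begin{equation}\label{nondeg}
\inf S>0,\qquad \inf_{\xi,\xi'}\big(S(\xi,\xi')S(\xi',\xi)-T(\xi,\xi')^2\big)>0.
\end{equation}
We assume that $a,S,T$ are uniform limits of step functions associated with partitions of $[0,1]$ into intervals of positive length. Continuous and block profiles are thus allowed. Put $S_{ij}=S(i/N,j/N)$, and define $T_{ij}$ and $a_i$ likewise. The \emph{inhomogeneous elliptic ensemble} is the Gaussian matrix with mean $\operatorname{diag}(a_i)$ and
\begin{equation}\label{cov}
\operatorname{Var}\langle X,B\rangle=\frac1{\beta N}\sum_{i,j}\Big(S_{ij}|B_{ij}|^2+T_{ij}\re(B_{ij}B_{ji})\Big).
\end{equation}
For $i\ne j$ we have $\E|X_{ij}|^2=S_{ij}/N$ and $\E X_{ij}X_{ji}=T_{ij}/N$. The profile $(a,S,T)=(0,1,\tau)$ gives the elliptic Ginibre ensemble, and $(0,1,0)$ gives the Ginibre matrix $\mathcal G$. We regard $S,T$ as integral operators and functions as multiplication operators, and write $\rho(\cdot)$ for the spectral radius of an operator. Integrals without a measure are over $[0,1]$.

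\subsection{Spectral radius and rightmost eigenvalue}

We start with the most explicit consequence of our results.

\begin{theorem}[\textbf{Upper tails for matrices with a variance profile}]\label{Thm_radius}
Let $\beta\in\{1,2,4\}$, let $T=0$, and let $a$ be real. Suppose that $s>\sup a$ and $\rho((s-a)^{-2}S)<1$. Then
\[
\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j\re z_j\ge s\Big]=-\Phi(s)<0,
\]
where
\begin{equation}\label{Phi}
\Phi(s):=\frac12\inf\Big\{\int(d-1-\log d):\ \log d\in L^\infty[0,1],\ \ \rho\big(d\,(s-a)^{-2}S\big)\ge1\Big\}.
\end{equation}
If $a=0$, the same limit holds for $\P[\max_j|z_j|\ge s]$.
\end{theorem}

For $a=0$ and $S=1$, Jensen's inequality gives the Ginibre rate $\frac12(s^2-1-2\log s)$. For $s=0$, the theorem gives the probability that May's model with self-regulation $-a$ and interaction strengths $S$ is unstable.

\subsection{Generalisation to arbitrary ensembles and domains}

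We now allow any law for $X$ that satisfies the following, with $\kappa>0$ and $\alpha\in(0,2]$ independent of $N$.
\begin{itemize}
\item[(A1)] $X$ has a positive density $p$, and $\log p(X)+\frac{\kappa N}2\|X\|_2^2$ is convex.
\smallskip
\item[(A2)] $\E\|X\|\le\kappa$, and for every convex function $f$ that is $1$-Lipschitz for $\|\cdot\|_2$,
\[
\P\big[|f(X)-\E f(X)|\ge s\big]\le\kappa\exp\big(-N\min\{s^2,s^\alpha\}/\kappa\big),\qquad s>0.
\]
\end{itemize}
By standard concentration inequalities \cite{Le01}, both assumptions hold for the following matrices, provided that $\|\E X\|$ is bounded:
\begin{itemize}
\item Gaussian matrices whose covariance operator lies between $c/N$ and $C/N$, with arbitrary correlations;
\item matrices with density $e^{-NH}$, where $c\le\nabla^2H\le C$;
\item independent sums $Y+\sqrt t\,\mathcal G$, where $t>0$ is fixed and $Y$ satisfies (A2). For instance, $Y$ may have independent entries bounded by $C/\sqrt N$.
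\end{itemize}

To define the potential, we consider the four cases
\begin{equation}\label{cases}
(\F,k)=(\R,1),\ (\R,2),\ (\C,1),\ (\HH,1),\qquad b:=\beta k.
\end{equation}
Let $Q\in\F^{N\times k}$ be uniformly distributed subject to $Q^*Q=I_k$. For fixed $Q$, let $p_Q$ be the density of $XQ$. For $Z\in\F^{k\times k}$, define $W_N(Z)$ by
\begin{equation}\label{defW}
e^{-\frac{bN}2W_N(Z)}:=\Big(\frac{2\pi}{\beta N}\Big)^{bN/2}\,\E_Q\,p_Q(QZ).
\end{equation}
For $\beta=2,4$ and $z\in\C$, put $V_N(z):=W_N(z)$. For $\beta=1$ there are two potentials:
\begin{equation}\label{defVreal}
V_N(z):=\min\big\{W_N(Z): Z\in\R^{2\times2}\text{ has eigenvalues }z,\bar z\big\},\qquad V_N^\rmr(x):=W_N(x)\quad(x\in\R).
\end{equation}
By Lemma~\ref{Lem_W} below, every subsequence has a further subsequence along which these functions converge locally uniformly. Every limit is continuous and grows faster than any multiple of $\log|z|$.

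For such a function $V$, the \emph{equilibrium measure} $\sigma_V$ is the unique probability measure that minimises
\[
\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int V\,d\mu;
\]
see \cite{ST97}. The \emph{obstacle function} $\check V$ is the largest subharmonic function below $V$ that is at most $2\log|z|+O(1)$ at infinity.

\begin{theorem}[\textbf{Equilibrium measure and large deviations for general ensembles}]\label{Thm_general}
Assume \textup{(A1)} and \textup{(A2)}. Suppose that $V_N\to V$ pointwise and, if $\beta=1$, that $V_N^\rmr\to V^\rmr$ pointwise. Put
\[
\Omega:=V-\check V,\qquad\Omega^\rmr:=V^\rmr-\check V.
\]
\begin{itemize}
\item[(i)] We have $\mu_N\to\sigma_V$ weakly in probability, and $\check V(z)=1+2\int\log|z-w|\,d\sigma_V(w)$.
\smallskip
\item[(ii)] For every Borel set $U\subset\C$, we have $\lim_{N\to\infty}\frac1N\log\mathcal P_N(U)=-\mathcal I(U)$, where
\begin{equation}\label{rate}
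\mathcal I(U):=\begin{cases}
\displaystyle\frac\beta2\essinf_U\Omega&\text{if }\beta=2,4,\smallskip\\
\displaystyle\min\Big\{\essinf_U\Omega,\ \frac12\essinf_{U\cap\R}\Omega^\rmr\Big\}&\text{if }\beta=1.
\end{cases}
\end{equation}
\end{itemize}
The essential infima refer to Lebesgue measure on $\C$ and on $\R$ respectively, and are $+\infty$ on null sets.
\end{theorem}

The choices $U=\{|z|\ge s\}$ and $U=\{\re z\ge s\}$ give the upper tails of the spectral radius and of the rightmost eigenvalue.

\begin{remark}[The elliptic Ginibre ensembles]
In this case $Q^*XQ$ is a $k\times k$ elliptic matrix, independent of the remaining coordinates of $XQ$. Hence
\[
W_N(Z)=\frac{\|Z\|_2^2-\tau\re\Tr Z^2}{k(1-\tau^2)}+O(N^{-1}).
\]
Thus $V$ and $V^\rmr$ both equal the potential in \eqref{BLO}. We recover \cite[Theorem 2.2]{BLO26}, with no parity condition on $N$.
\end{remark}

\begin{remark}[The conjecture of Bousseyroux and Potters]
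Theorem~\ref{Thm_general} shows that $V-1$ extends the function $2\int\log|z-w|\,d\sigma_V(w)$ beyond the limiting support, and that the rate is the difference of the two. This is the structure proposed in \cite{BP26}. The extension is specified here by \eqref{defW}, and we do not claim that it is analytic.
\end{remark}

\subsection{The inhomogeneous elliptic law}

Given a profile, define
\begin{equation}\label{Vstar}
\begin{split}
V_*(z):=\inf_{r:\ \rho(rS)=1}\Big\{&\big\langle\re(z-a),(r^{-1}+T)^{-1}\re(z-a)\big\rangle\\
&+\big\langle\im(z-a),(r^{-1}-T)^{-1}\im(z-a)\big\rangle-\int\log r\Big\}.
\end{split}
\end{equation}
Here $\log r\in L^\infty[0,1]$, and the inner products are in $L^2[0,1]$. We will see that $r^{-1}\pm T$ are positive definite. The non-real eigenvalues of real matrices require a matrix version. Let
\begin{equation}\label{defF}
F(Z,P):=\sup_{K\in L^2([0,1];\F^{k\times k})}\re\Tr\int\Big(2(Z-a)^*K-K^*P^{-1}K\,(SP)-K\,(TK)\Big)
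\end{equation}
and
\begin{equation}\label{Wlimit}
W(Z):=\frac1k\inf_P\Big\{F(Z,P)+\int\log\frac{\det(SP)}{\det P}\Big\}.
\end{equation}
The infimum is over functions $P$ from $[0,1]$ to positive definite $k\times k$ matrices, with $P,P^{-1}$ bounded and $\int P=I_k$. For $k=1$, $P$ is a positive function and $\det P$ means $P$.

\begin{theorem}[\textbf{The potential of the inhomogeneous elliptic ensembles}]\label{Thm_elliptic}
For every profile we have $W_N\to W$, and Theorem~\ref{Thm_general} applies. If $\beta=2,4$, then $V=V_*$. If $\beta=1$, then $V^\rmr=V_*|_\R$, the potential $V$ is obtained from $W$ as in \eqref{defVreal}, and $\check V=\check V_*$. In all three classes, the limiting eigenvalue distribution is the equilibrium measure of $V_*$.
\end{theorem}

For $a=T=0$, the limiting distribution is the inhomogeneous circular law, described through a Dyson equation in \cite{CHNR18,AEK18}. For $T\ne0$, the location of the spectrum was studied in \cite{EKR19}. We know of no earlier description of these laws through a potential such as \eqref{Vstar}.

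\subsection{Ensembles without a density}

If $X$ satisfies only (A2), then Theorem~\ref{Thm_general} applies to $X+\sqrt t\,\mathcal G$, with $\mathcal G$ independent of $X$. For this matrix, \eqref{defW} is the annealed spherical integral
\begin{equation}\label{spherical}
W_N^t(Z)=\log t-\frac2{bN}\log\E_{X,Q}\exp\Big(-\frac{\beta N}{2t}\|XQ-QZ\|_2^2\Big).
\end{equation}
Let $t$ run through a sequence tending to $0$, and suppose that \eqref{spherical} converges as $N\to\infty$ for each such $t$. This always holds along a subsequence of $N$. Let $\mathcal I^t$ be the corresponding rate \eqref{rate}, and let $B(z,\delta)$ denote the open disc.

\begin{theorem}[\textbf{Large deviations without a density}]\label{Thm_singular}
Suppose that \textup{(A2)} holds for all $1$-Lipschitz $f$, convex or not. Let $D\subset\C$ be open, connected and unbounded, and suppose that the least singular value satisfies $\liminf_N\E\,s_{\min}(X-z)>0$ for each $z\in D$. Put
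\[
I(z):=\lim_{\delta\downarrow0}\ \liminf_{t\downarrow0}\ \mathcal I^t(B(z,\delta)).
\]
Then for every Borel set $U$ with $\overline U\subset D$,
\[
-\inf_{U^\circ}I\le\liminf_{N\to\infty}\frac1N\log\mathcal P_N(U)\le\limsup_{N\to\infty}\frac1N\log\mathcal P_N(U)\le-\inf_{\overline U}I.
\]
\end{theorem}

The concentration hypothesis holds for every Gaussian matrix with bounded mean and covariance at most $C/N$. It also holds for fixed polynomials in such matrices, independent Haar unitaries and bounded deterministic matrices. When $X$ converges strongly, one may take for $D$ the unbounded component of the resolvent set of the limit. For the GOE, GUE and GSE, the matrix $X+\sqrt t\,\mathcal G$ is elliptic and one recovers \eqref{GbE}. Matrices with independent discrete entries are covered by our results only after adding a Gaussian component, which may be arbitrarily small.

\subsection{Asymptotics of the one-point functions}

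Let $R_N$ be the intensity of the non-real eigenvalues with respect to area. For $\beta=1$, let $R_N^\rmr$ be the intensity of the real eigenvalues.

\begin{proposition}[\textbf{Exponential asymptotics of the one-point functions}]\label{Prop_onepoint}
Under the assumptions of Theorem~\ref{Thm_general}, locally uniformly in $z\in\C$ and $x\in\R$,
\[
R_N(z)=|\im z|^{|\beta-2|}\exp\Big(-\frac{\max\{\beta,2\}}2N\Omega(z)+o(N)\Big),\qquad R_N^\rmr(x)=\exp\Big(-\frac N2\Omega^\rmr(x)+o(N)\Big).
\]
\end{proposition}

The mechanism is simplest for $\beta=2$. An exact formula writes $R_N$ as $e^{-NV_N}$ times a conditional moment of a characteristic polynomial. We show that the conditioning is negligible, so that $R_N\approx e^{-N(V-u)}$, where $u$ is, up to a constant, the logarithmic potential of the still unknown limiting spectrum. Since $R_N$ has total mass $N$, we must have $u\le V$. Since $R_N$ is not exponentially small on the spectrum, $u=V$ there. These two conditions force $u=\check V$.

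The exact formula is the partial Schur decomposition of \cite{EKS94,Ed97}. It was combined with spherical integrals in \cite{MO23} and developed in Kac--Rice form in \cite{Fy25}. Concentration of determinants in Kac--Rice integrals is the theme of \cite{BBM22}. For i.i.d.\ matrices, the integral \eqref{spherical} with $k=1$ and the stability of the bulk determinant under tilts of size $e^{O(N)}$ are used in \cite{Han26}.

\subsection*{Plan of the paper}
Section~\ref{Sec_exact} contains the exact formulas. In Section~\ref{Sec_asymp} we prove Proposition~\ref{Prop_onepoint} and Theorem~\ref{Thm_general}, and then deduce Theorems~\ref{Thm_elliptic}, \ref{Thm_radius} and \ref{Thm_singular}.

\section{Exact formulas for finite \texorpdfstring{$N$}{N}}\label{Sec_exact}

\subsection{Counting invariant subspaces}

Fix a case in \eqref{cases}, and let $(Q,Q_\perp)$ be a Haar distributed unitary matrix over $\F$. The matrices with $XQ=QZ$ are $X=QZQ^*+YQ_\perp^*$ with $Y\in\F^{N\times(N-k)}$, and
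\[
p_Q(QZ)=\int p(QZQ^*+YQ_\perp^*)\,dY.
\]
This is finite and positive by Lemma~\ref{Lem_regular} below. Let $\P_Z$ be the probability law of $(Q,Q_\perp,Y)$ with density proportional to the integrand, and let $\E_Z$ be its expectation. We write $X':=Q_\perp^*XQ_\perp$.

For a complex $m\times m$ matrix $M$ and $\eta\ge0$, put
\[
L_\eta(M):=\frac1m\log\det(\eta^2+M^*M),\qquad\ell_\eta(z):=L_\eta(X'-z).
\]
For a function $\varphi$ on $\C$, let $\varphi[Z]$ be its average over the eigenvalues of $Z$.

\begin{lemma}[cf. \cite{EKS94,Ed97,Fy25}]\label{Lem_KR}
Let $f\ge0$ be a measurable function on $\F^{k\times k}$, invariant under unitary conjugation. Summing over the $X$-invariant subspaces $E\subset\F^N$ of dimension $k$, we have
\[
\E\sum_Ef(X|_E)=\int f(Z)\,r_N(Z)\,dZ,
\]
where
\begin{equation}\label{KR}
r_N(Z)=c_N\,e^{-\frac{bN}2W_N(Z)}\,\E_ZJ,\qquad J:=\exp\Big(\frac{b(N-k)}2\,\ell_0[Z]\Big),
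\end{equation}
and $c_N=e^{bN/2+O(\log N)}$ is a constant.
\end{lemma}

\begin{proof}
The pairs $(E,X)$ with $XE\subset E$ form a vector bundle over the Grassmannian, of total real dimension $\beta N^2$. We apply the area formula to $(E,X)\mapsto X$. In the basis $(Q,Q_\perp)$, the fibre consists of the block upper triangular matrices, with diagonal blocks $Z$ and $X'$. For $B\in\F^{(N-k)\times k}$, conjugation by $\exp(Q_\perp BQ^*-QB^*Q_\perp^*)$ changes the lower left block by $BZ-X'B$ to first order. The Jacobian is therefore the absolute value of the real determinant of $B\mapsto BZ-X'B$.

For $\F=\R$, this is the product of $|\det(X'-z)|$ over the eigenvalues $z$ of $Z$. For $\F=\C$, it is $|\det(X'-Z)|^2$. For $\F=\HH$, conjugate $Z$ to a complex number $z$ and identify $\HH^{N-1}$ with $\C^{2N-2}$; the Jacobian is then $|\det(X'-z)|^2$. In each case it equals $J$.

This proves \eqref{KR} with $c_N$ equal to $(\beta N/2\pi)^{bN/2}$ times the volume of the Grassmannian. That volume is $|\mathbb S^{\beta N-1}|/|\mathbb S^{\beta-1}|$ for $k=1$ and $|\mathbb S^{N-1}||\mathbb S^{N-2}|/4\pi$ for $k=2$. By Stirling's formula, it equals $(2\pi e/\beta N)^{bN/2}e^{O(\log N)}$.
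\end{proof}

\subsection{Exact identities for the one-point functions}

For $z=x+iy$ and $\varrho\ge0$, let
\[
Z_{z,\varrho}:=\begin{pmatrix}x+\varrho&\sqrt{y^2+\varrho^2}\\-\sqrt{y^2+\varrho^2}&x-\varrho\end{pmatrix}.
\]

\begin{lemma}\label{Lem_onepoint}
For $\beta=2$ we have $R_N(z)=r_N(z)$, and for $\beta=4$ we have $R_N(z)=4\pi y^2r_N(z)$. For $\beta=1$ we have $R_N^\rmr(x)=r_N(x)$ and
\begin{equation}\label{Rreal}
R_N(z)=16\pi|y|\int_0^\infty r_N(Z_{z,\varrho})\frac{\varrho\,d\varrho}{\sqrt{y^2+\varrho^2}},\qquad V_N(z)=\min_{\varrho\ge0}W_N(Z_{z,\varrho}).
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues are almost surely simple, and $r_N$ and $W_N$ are invariant under unitary conjugation. The cases $(\C,1)$ and $(\R,1)$ are then immediate. For $\F=\HH$, invariant lines correspond to conjugate pairs of eigenvalues, and $4\pi y^2$ is the area of the conjugacy class of $z$.

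For $(\R,2)$, invariant planes with non-real spectrum correspond to conjugate pairs. Write
\[
Z=\begin{pmatrix}x+c_1&c_2+w\\c_2-w&x-c_1\end{pmatrix},\qquad dZ=4\,dx\,dc_1\,dc_2\,dw,\qquad\varrho^2=c_1^2+c_2^2 .
\]
The eigenvalues are $x\pm iy$ with $y^2=w^2-\varrho^2$. Orthogonal conjugation rotates $(c_1,c_2)$ and can reverse the sign of $w$, so it brings $Z$ to $Z_{z,\varrho}$. Integrating out these symmetries turns $dZ$ into $16\pi\varrho\,d\varrho\,dw\,dx$ with $w>0$, and $dw=y\,dy/\sqrt{y^2+\varrho^2}$.
\end{proof}

\section{Large-\texorpdfstring{$N$}{N} asymptotic analysis}\label{Sec_asymp}

Constants $c,C>0$ do not depend on $N$ and may change from line to line. A probability is \emph{negligible} if, for every $M$, it is at most $e^{-MN}$ for all large $N$.

\subsection{Estimates for determinants}

Call a positive probability density $q$ on $\R^m$ \emph{$\lambda$-regular} if $\log q+\lambda|\cdot|^2/2$ is convex. Thus (A1) says that $p$ is $\kappa N$-regular.

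\begin{lemma}\label{Lem_regular}
Let $q$ be $\lambda$-regular on $\R^m$.
\begin{itemize}
\item[(i)] Its marginals under orthogonal projections and its normalised restrictions to affine subspaces are $\lambda$-regular.
\item[(ii)] The value $q(x)$ is at most $e^{\lambda/2}$ times the average of $q$ over the unit ball centred at $x$ in any affine subspace through $x$.
\item[(iii)] For each $x$ there is $g\in\R^m$ such that
\[
q(x+h)\ge q(x)e^{\langle g,h\rangle-\lambda|h|^2/2}\quad\text{for all }h,\qquad q(x)e^{|g|^2/2\lambda}\le(\lambda/2\pi)^{m/2}.
\]
\item[(iv)] We have $\int|\nabla\log q|^2q\,dx\le\lambda m$.
\end{itemize}
\end{lemma}

\begin{proof}
By H\"older's inequality, an integral of log-convex functions is log-convex. If it is finite almost everywhere, it is finite everywhere. This proves (i) for marginals, and the claim for restrictions is clear. Part (ii) is Jensen's inequality. The first inequality in (iii) expresses the existence of a subgradient, and the second follows by integrating it over $h$.

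For (iv), note that $\log q$ is locally Lipschitz and $\Delta\log q\ge-\lambda m$ as a distribution. Test this against $\chi^2q$, where $0\le\chi\le1$ is a smooth cutoff. Then $A:=\int\chi^2|\nabla\log q|^2q\,dx$ satisfies $A\le\lambda m+2\|\nabla\chi\|_\infty A^{1/2}$. Now let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$.
\end{proof}

The next lemma controls the small singular values. It uses only the regularity of the density, so it remains valid under $\P_Z$. Its main step is a matrix analogue of Voiculescu's relation between free Fisher information and the $L^3$ norm of a density \cite{Vo93}.

\begin{lemma}\label{Lem_Wegner}
Let $Y$ be a random $m\times m$ matrix over $\F$ with a $\kappa N$-regular density, where $N-2\le m\le N$. Then for all $z\in\C$ and $0<\eta\le1$,
\[
0\le\E\big[L_\eta(Y-z)-L_0(Y-z)\big]\le C\Big(\eta^{2/3}+\frac{\log N}N\Big),
\]
where $C$ depends only on $\kappa$.
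\end{lemma}

\begin{proof}
In this proof, traces are taken in the complex representation. Put
\[
M=Y-z,\qquad G=(\eta^2+M^*M)^{-1},\qquad\widetilde G=(\eta^2+MM^*)^{-1},\qquad H=GM^*.
\]
Then $\Tr H^*H\le\Tr G=\Tr\widetilde G$ and $MGM^*=I-\eta^2\widetilde G$. The function $f(Y)=\log\det(\eta^2+M^*M)$ has bounded first and second derivatives, given in the direction $B$ by
\begin{equation}\label{Hess}
\partial_Bf=2\re\Tr(HB),\qquad\partial_B^2f=2\eta^2\Tr(GB^*\widetilde GB)-2\re\Tr(HBHB).
\end{equation}
Sum over the orthonormal basis $B=E_{ij}e$, where $E_{ij}$ are the matrix units and $e$ runs over the standard units of $\F$. The sum of $\Tr(GB^*\widetilde GB)$ is $(\Tr G)^2$ for $\beta=1$ and $2(\Tr G)^2$ for $\beta=2,4$. Each of the other terms involves only the entry, or $2\times2$ block, $H_{ji}$. We obtain
\[
\Delta f\ge2\eta^2(\Tr G)^2-8\Tr G,\qquad|\nabla f|^2\le8\Tr G.
\]
Let $g=N^{-1}\E\Tr G$. Integration by parts and Lemma~\ref{Lem_regular}(iv) give
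\[
\E\Delta f\le(\E|\nabla f|^2)^{1/2}(\kappa N\beta m^2)^{1/2}\le CN^2g^{1/2}.
\]
Hence $\eta^2g^2\le C(g^{1/2}+g/N)$, and so $\eta^2g\le C(\eta^{2/3}+N^{-1})$. Since $\E\,\partial_\eta L_\eta(M)\le C\eta g$, integration from $\eta_0:=N^{-5}$ gives the stated bound for $\E[L_\eta-L_{\eta_0}]$.

It remains to bound $\E[L_{\eta_0}-L_0]$. By the Schur complement formula, the $(j,i)$ entry or block of $M^{-1}$ is almost surely $(Y_{ij}+A)^{-1}$, where $A$ depends only on the other entries. We claim that its norm exceeds $1/\epsilon$ only if $Y_{ij}$ lies within $\epsilon$ of a real affine hyperplane of $\F$ determined by $A$. This is clear for $\beta=1,2$. For $\beta=4$, write the complex $2\times2$ matrix $A$ as $A_1+iA_2$, with $A_1,A_2$ quaternions. For every unit vector $w\in\C^2$ there is a purely imaginary unit quaternion $e$ with $iw=ew$, and then
\[
|(Y_{ij}+A)w|=|Y_{ij}+A_1+A_2e|.
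\]
The points $-A_1-A_2e$ lie in a hyperplane, which proves the claim.

By Lemma~\ref{Lem_regular}(i) and (iii), the event in the claim has probability at most $C\sqrt N\epsilon$. A union bound over the entries gives $\P[s_{\min}(M)\le\epsilon]\le CN^{7/2}\epsilon$. Therefore
\[
\E[L_{\eta_0}-L_0]\le\E\log\Big(1+\frac{\eta_0^2}{s_{\min}(M)^2}\Big)\le CN^{7/2}\eta_0\le\frac CN.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem_conc}
Assume \textup{(A2)}. For every $A>0$ we have $\E(2+\|X\|)^{AN}\le e^{C_AN}$. For fixed $\eta,\epsilon>0$, uniformly in $(Q,Q_\perp)$ and in bounded $z$, we have $\operatorname{Var}L_\eta(X-z)\to0$, and
\begin{equation}\label{atypical}
\P\big[\,|\ell_\eta(z)-\E L_\eta(X-z)|>\epsilon\,\big]
\end{equation}
is negligible.
\end{lemma}

\begin{proof}
The first claim follows from (A2) with $f=\|\cdot\|$. For the others we argue as in \cite{GZ00}. The even function $s\mapsto\log(\eta^2+s^2)$ has an integrable second derivative, so it is a difference of two even, convex, Lipschitz functions. Hence $L_\eta(X-z)$ is a difference of two convex $C_\eta N^{-1/2}$-Lipschitz functions of $X$. By (A2), its variance tends to $0$, and it deviates from its mean by $\epsilon/2$ with probability at most $Ce^{-cN^{1+\alpha/2}}$. Finally, interlacing of singular values gives
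\[
|\ell_\eta(z)-L_\eta(X-z)|\le C_\eta N^{-1}\log(2+\|X\|),
\]
and the right-hand side exceeds $\epsilon/2$ with negligible probability.
\end{proof}

\subsection{Asymptotics of the one-point functions}

In this subsection and the next we assume (A1) and (A2). The law $\P_Z$ is supported on matrices with a prescribed eigenvalue. Nevertheless, the distribution of $X'$ under $\P_Z$ is controlled by its unconditioned distribution.

\begin{lemma}\label{Lem_W}
For every measurable $\varphi\ge0$,
\begin{equation}\label{transfer}
e^{-\frac{bN}2W_N(Z)}\,\E_Z\varphi(X')\le e^{CN}\,\E\big[\varphi(X');\ \|X\|\ge\|Z\|-1\big],
\end{equation}
where on the right $X$ is independent of $(Q,Q_\perp)$. Moreover, for every $A>0$,
\begin{equation}\label{Wbounds}
A\log(1+\|Z\|)-C_A\le W_N(Z)\le C(1+\|Z\|^2).
\end{equation}
The functions $W_N$, $V_N$ and $V_N^\rmr$ are Lipschitz on bounded sets, uniformly in $N$.
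\end{lemma}

\begin{proof}
By Lemma~\ref{Lem_regular}(ii), $p(QZQ^*+YQ_\perp^*)$ is at most $e^{\kappa N/2}$ times the average of $p(yQ^*+YQ_\perp^*)$ over the ball $\|y-QZ\|_2\le1$. This ball has volume $N^{-bN/2}e^{O(N)}$, and $X'=Q_\perp^*Y$ does not depend on $y$. Multiplying by $\varphi(X')$ and integrating gives \eqref{transfer}. The case $\varphi=1$, together with Markov's inequality and Lemma~\ref{Lem_conc}, gives the lower bound in \eqref{Wbounds}.

The density $p_Q$ is $\kappa N$-regular and gives mass at least $1/2$ to a centred ball of radius $C$. Hence $p_Q(y_0)\ge N^{bN/2}e^{-CN}$ at some point $y_0$ of this ball. In Lemma~\ref{Lem_regular}(iii) at $y_0$ we then have $|g|\le CN$. It follows that $p_Q(y)\ge N^{bN/2}e^{-CN(1+\|y\|_2^2)}$ for all $y$, which is the upper bound in \eqref{Wbounds}.

Finally, $e^{\kappa N\|Z\|_2^2/2}\,\E_Qp_Q(QZ)$ is log-convex in $Z$, so $W_N(Z)-\frac\kappa b\|Z\|_2^2$ is concave. Concave functions that are locally uniformly bounded are locally uniformly Lipschitz. The same property follows for $V_N$ in the real case, since by \eqref{Wbounds} the minimum in \eqref{Rreal} is attained in a bounded range of $\varrho$.
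\end{proof}

Define
\[
u_N(z):=1+\E L_0(X-z)=1+2\,\E\int\log|z-w|\,d\mu_N(w).
\]
By Lemma~\ref{Lem_Wegner},
\begin{equation}\label{uapprox}
|u_N(z)-1-\E L_\eta(X-z)|\le C\eta^{2/3}+o(1).
\end{equation}
The function $z\mapsto\E L_\eta(X-z)$ is $\eta^{-1}$-Lipschitz and locally bounded, uniformly in $N$. Hence every subsequence of $(u_N)$ has a further subsequence that converges locally uniformly to a continuous function.

\begin{proposition}[\textbf{Asymptotics of the density of invariant subspaces}]\label{Prop_r}
Uniformly for bounded $Z$,
\begin{equation}\label{rasymp}
r_N(Z)=\exp\Big(-\frac{bN}2\big(W_N(Z)-u_N[Z]\big)+o(N)\Big).
\end{equation}
Moreover, for every $A>0$ and all $Z$,
\begin{equation}\label{rtail}
r_N(Z)\le e^{C_AN}(1+\|Z\|)^{-AN}.
\end{equation}
\end{proposition}

\begin{proof}
Since $J\le(\|X'\|+\|Z\|)^{b(N-k)}$, the bound \eqref{rtail} follows from \eqref{KR}, \eqref{transfer} and Lemma~\ref{Lem_conc}.

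Let $Z$ be bounded. By \eqref{transfer} and \eqref{Wbounds}, we have $\E_Z\varphi(X')\le e^{CN}\E\varphi(X')$. Fix $\eta,\epsilon>0$, and let $\mathcal B$ be the event that the inequality in \eqref{atypical} holds at some eigenvalue $z$ of $Z$. Then $\P_Z[\mathcal B]$ is negligible and $\E_ZJ^2\le e^{CN}$. By the Cauchy--Schwarz inequality, $\E_Z[J;\mathcal B]$ is negligible too. Outside $\mathcal B$ we use $\ell_0\le\ell_\eta$ and \eqref{uapprox}. This gives
\[
\frac2{b(N-k)}\log\E_ZJ\le u_N[Z]-1+\epsilon+C\eta^{2/3}+o(1).
\]

For the reverse inequality, condition on $(Q,Q_\perp)$ under $\P_Z$. By Lemma~\ref{Lem_regular}(i), the matrix $X'$ then has a $\kappa N$-regular density, so Lemma~\ref{Lem_Wegner} applies to it. By Jensen's inequality,
\begin{align*}
\frac2{b(N-k)}\log\E_ZJ\ge\E_Z\ell_0[Z]&\ge\E_Z\ell_\eta[Z]-C\eta^{2/3}-o(1)\\
&\ge u_N[Z]-1-\epsilon-C\eta^{2/3}-o(1).
\end{align*}
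In the last step we used $\ell_\eta\ge2\log\eta$ on $\mathcal B$. Let $\epsilon,\eta\to0$ and insert the result into \eqref{KR}. The constant $c_N$ cancels the term $-1$, and \eqref{rasymp} follows.
\end{proof}

Combining this with Lemma~\ref{Lem_onepoint}, we obtain, locally uniformly,
\begin{equation}\label{Rasymp}
\begin{split}
R_N(z)&=|\im z|^{|\beta-2|}\exp\Big(-\frac{\max\{\beta,2\}}2N\big(V_N(z)-u_N(z)\big)+o(N)\Big),\\
R_N^\rmr(x)&=\exp\Big(-\frac N2\big(V^\rmr_N(x)-u_N(x)\big)+o(N)\Big).
\end{split}
\end{equation}
Here we used that $u_N(\bar z)=u_N(z)$ for $\beta=1,4$. Only the integral \eqref{Rreal} needs comment. For the upper bound, use $\varrho/\sqrt{y^2+\varrho^2}\le1$ and discard large $\varrho$ by \eqref{rtail}. For the lower bound, let $\varrho_*$ be a minimiser in \eqref{Rreal} and integrate over $[\varrho_*+N^{-1},\varrho_*+2N^{-1}]$. On this interval the same factor is at least $c/N$, and $W_N\le V_N(z)+C/N$.

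\subsection{Proof of Theorem~\ref{Thm_general} and Proposition~\ref{Prop_onepoint}}

By Lemma~\ref{Lem_W}, the potentials converge locally uniformly. We first show that
\begin{equation}\label{ulimit}
u_N\to\check V=1+2\int\log|\cdot-w|\,d\sigma_V(w)\qquad\text{locally uniformly}.
\end{equation}
Take $k=2$ if $\beta=1$, and $k=1$ otherwise. From any subsequence we can extract one along which $u_N\to u$ and $W_N\to W_\infty$ locally uniformly, and $\E\mu_N\to\mu$ weakly. By (A2), $\mu$ is a compactly supported probability measure. The first moments of $\E\mu_N$ are bounded, so
\[
u(z)=1+2\int\log|z-w|\,d\mu(w)
\]
in the sense of distributions. The identity then holds everywhere, because $u$ is continuous and the right-hand side is subharmonic. In particular, $\mu$ has finite logarithmic energy.

\smallskip
\emph{Step 1: $u\le V$ on $\C$.} Otherwise, by \eqref{Rasymp}, $R_N$ would be exponentially large on some disc. This contradicts $\int R_N\,d^2z\le2N$.

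\smallskip
\emph{Step 2: $u\ge V$ on $\supp\mu$.} Let $z_0\in\supp\mu$ and $0<\delta<1$. Let $\mathcal Z_\delta$ be the closed set of those $Z$ whose two eigenvalues lie within $\delta$ of $z_0$ and $\bar z_0$ respectively. For $\beta=2$, let it be $\{|Z-z_0|\le\delta\}$.

If $B(z_0,\delta)$ contains $m$ eigenvalues, then at least $(m-1)/2$ invariant subspaces $E$ satisfy $X|_E\in\mathcal Z_\delta$. This is clear for $\beta=2,4$. For $\beta=1$, each conjugate pair gives such a plane, and so do any two real eigenvalues in the disc. Since $\E m\ge cN$, Lemma~\ref{Lem_KR} gives $\int_{\mathcal Z_\delta}r_N\,dZ\ge1$ for large $N$.

By \eqref{rtail}, the region $\|Z\|>C$ contributes at most $1/2$ to this integral, with $C$ independent of $\delta$. By \eqref{rasymp}, there is therefore $Z_\delta\in\mathcal Z_\delta$ with $\|Z_\delta\|\le C$ and $W_\infty(Z_\delta)\le u[Z_\delta]$. A limit point $Z_0$ as $\delta\to0$ satisfies
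\[
V(z_0)\le W_\infty(Z_0)\le u[Z_0]=u(z_0).
\]

\smallskip
\emph{Step 3: identification.} By \cite[Theorem I.3.3]{ST97}, a compactly supported probability measure $\mu$ of finite energy equals $\sigma_V$ if the function $V-2\int\log|\cdot-w|\,d\mu(w)$ is constant on $\supp\mu$ and no smaller elsewhere. Steps 1 and 2 thus give $\mu=\sigma_V$.

The function $u$ is a competitor in the definition of $\check V$. If $g$ is another, then $g-u$ is subharmonic off $\supp\mu$, bounded above at infinity, and non-positive on $\supp\mu$. So $g\le u$ by the maximum principle, and $u=\check V$. This proves \eqref{ulimit}, and with \eqref{Rasymp} it proves Proposition~\ref{Prop_onepoint}.

\smallskip
\emph{Step 4: conclusion.} By Lemmas~\ref{Lem_Wegner} and \ref{Lem_conc}, $\E|1+L_0(X-z)-u_N(z)|\to0$ locally uniformly. For $\varphi\in C_c^\infty(\C)$ we have
\[
\int\varphi\,d\mu_N=\frac1\pi\int\partial\bar\partial\varphi(z)\,L_0(X-z)\,d^2z .
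\]
Together with \eqref{ulimit}, this proves part (i).

Let $\mathcal N(U)$ be the expected number of eigenvalues in $U$. As in \cite{XZ25,BLO26}, we use
\[
\frac{\mathcal N(U)}{2N}\le\mathcal P_N(U)\le\mathcal N(U),\qquad\mathcal N(U)=\int_UR_N\,d^2z+\int_{U\cap\R}R_N^\rmr\,dx,
\]
where the last term is present only for $\beta=1$. For a finite measure $\nu$ and a bounded function $g$, we have $N^{-1}\log\int e^{-Ng}d\nu\to-\essinf_\nu g$. Hence Proposition~\ref{Prop_onepoint} gives part (ii) for bounded $U$. By \eqref{rtail}, for each $M$ there is $R$ such that $\mathcal N(\{|z|>R\})\le e^{-MN}$ for large $N$. The general case follows by letting $R\to\infty$. \qed

\subsection{Proof of Theorems~\ref{Thm_radius} and \ref{Thm_elliptic}}

\begin{proof}[Proof of Theorem~\ref{Thm_elliptic}]
By \eqref{nondeg}, the sum in \eqref{cov} lies between $c\|B\|_2^2$ and $C\|B\|_2^2$, so (A1) and (A2) hold.

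Let $q_i$ be the rows of $Q$. For $v\in\F^{N\times k}$ with rows $v_i$, we have $\langle XQ,v\rangle=\langle X,vQ^*\rangle$. Hence $XQ$ is Gaussian with covariance $\Gamma/\beta N$, where
\begin{equation}\label{Gamma}
\langle v,\Gamma v\rangle=\sum_iv_i\Big(\sum_jS_{ij}q_j^*q_j\Big)v_i^*+\sum_{i,j}T_{ij}\re\Tr(q_i^*v_i\,q_j^*v_j),\qquad c\le\Gamma\le C.
\end{equation}
Let $y$ have rows $y_i=q_i(Z-a_i)$. Regarding $\Gamma$ as a real linear map, we find
\begin{equation}\label{WGauss}
e^{-\frac{bN}2W_N(Z)}=\E_Q\Big[(\det\Gamma)^{-1/2}\,e^{-\frac{\beta N}2\langle y,\Gamma^{-1}y\rangle}\Big].
\end{equation}

\emph{Step profiles.} Suppose first that the profile is constant on the blocks of a partition $(I_l)$, and let $N_l=|I_l|N+O(1)$ be the number of indices in block $l$. Put
\[
M_l=\sum_{i/N\in I_l}q_i^*q_i,\qquad P=M_l/|I_l|\quad\text{on }I_l.
\]
Then $\sum_jS_{ij}q_j^*q_j=(SP)(i/N)$. The first form in \eqref{Gamma} also has spectrum in $[c,C]$, and the second has bounded rank. By interlacing,
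\[
\log\det\Gamma=\beta N\int\log\det(SP)+O(1).
\]
Consider the vectors with $v_i=q_i\Lambda_l$ in block $l$, where $\Lambda_l\in\F^{k\times k}$. They form a $\Gamma$-invariant subspace that contains $y$. Thus the supremum in
\[
\langle y,\Gamma^{-1}y\rangle=\sup_v\big(2\langle y,v\rangle-\langle v,\Gamma v\rangle\big)
\]
may be restricted to this subspace. It then becomes \eqref{defF} restricted to $K=P\Lambda$, with $\Lambda$ constant on blocks.

This restriction does not change \eqref{defF}. Indeed, for any admissible $P$, put $B(\xi,\xi')=P(\xi)^{-1/2}K(\xi)P(\xi')^{1/2}$. The quadratic form subtracted in \eqref{defF} equals
\begin{equation}\label{form}
\iint\Big(S(\xi,\xi')\|B(\xi,\xi')\|_2^2+T(\xi,\xi')\re\Tr B(\xi,\xi')B(\xi',\xi)\Big)d\xi\,d\xi' .
\end{equation}
By \eqref{nondeg}, it is comparable to $\iint\|B\|_2^2=\Tr\int K^*P^{-1}K$, uniformly in $P$. The unique maximiser therefore solves
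\[
P^{-1}K\,(SP)+(TK)^*=Z-a,
\]
which shows that $P^{-1}K$ is constant on blocks. We conclude that $\langle y,\Gamma^{-1}y\rangle=F(Z,P)$. The argument also shows that $F(Z,P)$, like $SP$, depends only on the block averages of $P$. By concavity of $\log\det$, the infimum in \eqref{Wlimit} may be restricted to $P$ constant on blocks.

The matrices $(M_l)$ have the matrix Dirichlet distribution, with density proportional to $\prod_l(\det M_l)^{\beta(N_l-k+1)/2-1}$ on $\sum_lM_l=I_k$. On the exponential scale, the normalised density is $\exp(\frac{\beta N}2\int\log\det P)$, and $\int\log\det P\to-\infty$ at the boundary. The functions $F(Z,P)$ and $\int\log\det(SP)$ are bounded, and continuous in the interior. Laplace's method in the finitely many variables $M_l$, applied to \eqref{WGauss}, now gives $W_N(Z)\to W(Z)$.

\emph{General profiles.} A change of size $\delta$ in the profile, in the supremum norm, changes $\Gamma$ and $y$ by $O(\delta)$. By \eqref{WGauss}, it changes $W_N(Z)$ by $O(\delta)$, uniformly in $N$. By \eqref{form}, it also changes the expression in \eqref{Wlimit} by $O(\delta)$, uniformly in $P$. Hence $W_N\to W$ for every profile. By Lemma~\ref{Lem_W}, the potentials converge as well.

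\emph{The case $k=1$.} Put $r=P/(SP)$, so that $rSP=P$. By the Perron--Frobenius theorem for positive kernels, this substitution maps the admissible $P$ onto the functions $r$ with $\log r$ bounded and $\rho(rS)=1$. The form \eqref{form} acts as $r^{-1}+T$ on the real part of $K$, and as $r^{-1}-T$ on each imaginary component. Both operators are therefore positive definite, and \eqref{Wlimit} becomes \eqref{Vstar}.

\emph{The real case.} It remains to show that $\check V=\check V_*$ for $\beta=1$. Regard the real and complex ensembles with the same profile as Gaussian elements of $\C^{N\times N}$. After centring, their second moments differ only in $\E X_{ij}\overline{X_{ji}}$ and $\E X_{ij}^2$, and by $O(1/N)$. Apply Gaussian interpolation to the function $f$ in \eqref{Hess}. The derivative along the interpolation is bounded by
\[
\frac CN\,\E\sum_{i,j}\big(\eta^2|G_{ji}||\widetilde G_{ji}|+|H_{ji}|^2\big)\le C_\eta .
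\]
Thus the two values of $\E L_\eta(X-z)$ differ by at most $C_\eta/N$. By \eqref{uapprox} and \eqref{ulimit}, the obstacle functions agree, and hence so do the equilibrium measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_radius}]
Write $h(d)=d-1-\log d$. We first check that $\Phi(s)>0$. If $\int h(d_l)\to0$, then $d_l\to1$ in $L^1$, so $Sd_l(s-a)^{-2}\to S(s-a)^{-2}$ in operator norm on $L^\infty$. The spectral radius is upper semicontinuous, so $d_l$ violates the constraint in \eqref{Phi} for large $l$.

Let $U=\{\re z\ge s\}$, or let $U=\{|z|\ge s\}$ when $a=0$. In both cases $|z-a|\ge s-a$ on $U$. Put $u_0(z)=1+\int\log|z-a|^2$. For $z\in U$, the substitution $d=|z-a|^2r$ in \eqref{Vstar} gives
\[
V_*(z)-u_0(z)=\inf\Big\{\int h(d):\ \rho\big(d\,|z-a|^{-2}S\big)=1\Big\}\ge2\Phi(s).
\]
Conversely, every $d$ admissible in \eqref{Phi} satisfies $\rho(d(x-a)^{-2}S)=1$ for some real $x\ge s$. Hence
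\begin{equation}\label{infU}
\inf_U(V_*-u_0)=\inf_{U\cap\R}(V_*-u_0)=2\Phi(s).
\end{equation}

We next show that $\check V_*=u_0$ on $U$. Since $|z-a|^2r-\log r\ge1+\log|z-a|^2$, we have $u_0\le V_*$ on $\C$, and so $u_0\le\check V_*$. Let $O$ be the unbounded component of $\C\setminus\supp\sigma_{V_*}$. On $O$, the function $u_0-\check V_*$ is subharmonic and non-positive, and by \eqref{ulimit} it tends to $0$ at infinity. The maximum principle on $O\cup\{\infty\}$ shows that it vanishes on $O$. At a point of $U\cap\partial O$ we would have $V_*=\check V_*=u_0$, contradicting \eqref{infU}. Since $U$ is connected and unbounded, $U\subset O$.

By continuity, the infima in \eqref{infU} are essential infima. Theorems~\ref{Thm_general} and \ref{Thm_elliptic} now give the result for $\beta=2,4$. For $\beta=1$, they show that the real eigenvalues in $U$ have rate $\Phi(s)$. It remains to prove that $V-u_0\ge\Phi(s)$ on $U$.

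Let $Z\in\R^{2\times2}$ have eigenvalues $z,\bar z$ with $z\in U$, and let $P$ be admissible. Let $d_1\ge d_2>0$ be the eigenvalues of $(SP)^{-1}(Z-a)^*P(Z-a)$, viewed as functions on $[0,1]$. Since $T=0$, we have $F(Z,P)=\int(d_1+d_2)$. As $\det(Z-a)=|z-a|^2$, it follows that
\[
\frac12\Big(F(Z,P)+\int\log\frac{\det(SP)}{\det P}\Big)=u_0(z)+\frac12\int\big(h(d_1)+h(d_2)\big).
\]
Choose $w\in\C^2\setminus\{0\}$ with $Zw=zw$, and put $g=w^*Pw>0$. Then
\[
(s-a)^2g\le|z-a|^2g\le d_1\,Sg .
\]
So $\rho(d_1(s-a)^{-2}S)\ge1$, and $\frac12\int h(d_1)\ge\Phi(s)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_singular}}

Eigenvalues of non-normal matrices can be very sensitive to perturbations. The next lemma shows that outliers in $D$ are stable, up to arbitrarily high exponential order.

\begin{lemma}\label{Lem_stable}
Under the assumptions of Theorem~\ref{Thm_singular}, let $\overline{B(z_0,2\delta)}\subset D$ and $M>0$. There is $\epsilon>0$ such that, for large $N$, the following holds with probability at least $1-e^{-MN}$. If $\|Y-X\|\le\epsilon$ and $\|Y'-X\|\le\epsilon$, and $Y'$ has an eigenvalue in $B(z_0,\delta)$, then $Y$ has one in $B(z_0,2\delta)$.
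\end{lemma}

\begin{proof}
Choose $R$ with $\P[\|X\|>R]\le e^{-2MN}$. Choose a connected open set $D'$, with compact closure in $D$, that contains $B(z_0,2\delta)$ and a point of modulus greater than $R+2$. Singular values are $1$-Lipschitz in $z$. Hence, for some $c>0$ and all large $N$, we have $\E s_{\min}(X-z)\ge5c$ on $D'$.

For fixed $z\in D'$, the function $(\sum_j(4c-s_j(X-z))_+^2)^{1/2}$ of $X$ is $\sqrt2$-Lipschitz, and it vanishes with probability tending to $1$. By concentration, it is bounded by a constant outside an event of probability $e^{-2MN}$. This bounds the number of singular values below $3c$. Take a union bound over a $c$-net of $D'$. We obtain a constant $m$ such that, with probability at least $1-e^{-MN}$,
\begin{equation}\label{good}
\|X\|\le R,\quad\text{and $X-z$ has at most $m$ singular values below $2c$ for all }z\in D'.
\end{equation}

We show that some $\epsilon$ works for all matrices satisfying \eqref{good}, in every dimension. Otherwise there are such matrices $X_l$, and matrices $Y_l,Y_l'$ at distance $o(1)$ from $X_l$, for which the conclusion fails. Along a subsequence, eigenvalues of $Y_l'$ converge to some $w\in\overline{B(z_0,\delta)}$, and so $s_{\min}(Y_l-w)\to0$.

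Cover $D'$ by finitely many discs $B(\zeta,c/2)$ with $\zeta\in D'$. For each $\zeta$ and large $l$, raising the small singular values of $Y_l-\zeta$ gives a matrix $A_l$ of rank at most $m$ with $\|A_l\|\le c$ and $s_{\min}(Y_l+A_l-\zeta)\ge c$. On $B(\zeta,c/2)$ we factor
\[
Y_l-z=(Y_l+A_l-z)\,K_l(z),\qquad K_l(z):=I-(Y_l+A_l-z)^{-1}A_l .
\]
The first factor and its inverse are uniformly bounded. The matrix $K_l(z)$ has norm at most $3$, and at most $2m$ of its singular values differ from $1$. Thus the functions $f_l=\det K_l$ are holomorphic and uniformly bounded on the disc, and their zeros are the eigenvalues of $Y_l$ there. Moreover, $f_l(z)\to0$ if and only if $s_{\min}(Y_l-z)\to0$.

By Montel's theorem, we may assume that the $f_l$ converge on each of the discs. The set $\{z\in D':s_{\min}(Y_l-z)\to0\}$ is then locally the zero set of a holomorphic function. It omits the points of modulus greater than $R+2$. Since $D'$ is connected, the set is discrete. It contains $w$, so by Hurwitz's theorem $Y_l$ has eigenvalues converging to $w$. This is a contradiction.
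\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_singular}]
Fix $z_0,\delta,M$ as in Lemma~\ref{Lem_stable}, and let $\mathcal P^t_N$ refer to $X+\sqrt t\,\mathcal G$. For small $t$ we have $\P[\sqrt t\,\|\mathcal G\|>\epsilon]\le e^{-MN}$. Hence, for large $N$,
\begin{align*}
\mathcal P_N(B(z_0,\delta))&\le\mathcal P^t_N(B(z_0,2\delta))+2e^{-MN},\\
\mathcal P^t_N(B(z_0,\delta))&\le\mathcal P_N(B(z_0,2\delta))+2e^{-MN}.
\end{align*}
Apply Theorem~\ref{Thm_general} to $\mathcal P_N^t$, and then let $t\to0$, $M\to\infty$ and $\delta\to0$, in this order. We obtain
\[
\lim_{\delta\downarrow0}\liminf_{N\to\infty}\frac1N\log\mathcal P_N(B(z_0,\delta))=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\mathcal P_N(B(z_0,\delta))=-I(z_0).
\]
The lower bound of the theorem follows at once. For the upper bound, cover the compact set $\overline U\cap\{|z|\le R\}$ by finitely many small discs, and use that $\P[\|X\|>R]\le e^{-MN}$ for large $R$.
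\end{proof}

\end{document}
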